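\documentclass[11pt]{llncs}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath}

\newcommand{\A}{\mathcal{T}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Sure}{\mathsf{Sure}_1}
\newcommand{\Win}{\mathsf{Win}_1}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\old}{\mathsf{old}}
\newcommand{\bl}{\mathit{bl}_1}

\title{Memory-Free Real-Time Controllers for Safety Objectives:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider timed automaton games in which a controller must keep the state
safe and may not do so by stopping time. Chatterjee and Prabhu characterized
the winning states of these games, and proved that the controller needs only
the system clocks $C$ and $3|C|+1+\lg(|C|+1)$ bits of memory. They later
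lowered this to $3+\lg(|C|+1)$ bits. We give a short proof of their theorem,
which consists of one ranking argument and uses nothing beyond the basic
properties of clock regions. The proof also yields optimal bounds:
(1)~pure \emph{memoryless} strategies suffice, and (2)~for \emph{region}
strategies, one bit is sufficient and in general necessary.
\end{abstract}

\section{Introduction}

A basic task in the control of real-time systems is to keep a plant away from
unsafe states. When the system is a timed automaton~\cite{AD94}, this task is a
\emph{timed automaton game} between the controller (player~1) and the plant
(player~2). A controller is then a winning strategy, and the memory of the
strategy is what an implementation has to store.

A controller could stay safe by never letting time pass some bound, and such
\emph{zeno} solutions must be excluded. One can
(1)~make time discrete~\cite{HK99};
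(2)~admit only automata whose cycles force time to pass~\cite{AMPS98}; or
(3)~require strategies to be \emph{receptive}~\cite{AH97,AFHMS03}, so that
time diverges whenever the player's own moves are executed infinitely often.
The first two options restrict the model, and we take the third. Its general
solution~\cite{AFHMS03} equips the controller with an additional exact clock.

For safety objectives, Chatterjee, Henzinger and Prabhu~\cite{CHP08} replaced
this clock by finite memory. Chatterjee and Prabhu~\cite[Theorem~2]{CP11} then
described the winning states by temporal formulas over an enlarged game. They
bounded the memory by $|C|+1$ states in that game, and by
$(|C|+1)\cdot 2^{3|C|+1}$ states in the original one. Their proof starts from
the $\mu$-calculus solution of~\cite{AFHMS03}, builds a finite concurrent game,
transfers spoiling strategies of player~2 from it to the timed game, and
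analyzes Zielonka trees~\cite{DJW97}. The journal version~\cite{CP13} states
the improved bound of $8(|C|+1)$ states. (Our remarks on proofs refer to the
text of~\cite{CP11}; from~\cite{CP13} we use only this bound.)

\smallskip\noindent\textbf{Contributions.}
We prove all three parts of~\cite[Theorem~2]{CP11} without any of these tools,
and without a determinacy theorem. We consider $|C|+1$ goals separately. For
each goal we read off a memoryless strategy from the tree of plays of an
arbitrary winning strategy (Lemma~\ref{lem:goal}). Every zeno run of these
strategies eventually misses a goal, and the clock values show which one
(Lemma~\ref{lem:zeno}). Pursuing the goals in turn gives the bound $|C|+1$.
Pursuing the goal shown by the clocks gives a memoryless strategy
(Theorem~\ref{thm:safety}). A third schedule gives a region strategy with one
bit (Theorem~\ref{thm:region}). We know of no earlier proof of the last two
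bounds.

Several ingredients are borrowed. The goals attached to clocks form the
progress condition of Alur and Dill~\cite{AD94}. The remaining goal, the use of
delays $2^{-k}$, and the idea of taking long delays inside a region come
from~\cite{CHP08,CP11}. A test against $1/2$ replaces memory in one particular
game in~\cite[Example~3]{CP11}. Our ranks are built in the manner of the
progress measures of Klarlund and Kozen~\cite{KK95}, and cycling through goals
is the usual treatment of generalized B\"uchi conditions.

\section{Timed Games}

\subsection{Timed Automaton Games}

In this subsection we recall the model of~\cite{AFHMS03,CP11}.

\smallskip\noindent\textbf{States and moves.}
A timed automaton game $\A$ has finitely many locations, each with an
invariant; a finite set $C$ of clocks; disjoint action sets $A_1,A_2$; and
finitely many edges, each with an action, a guard and a set of clocks to reset.
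Guards and invariants are boolean combinations of constraints $x\le d$ and
$x\ge d$, with $x\in C$ and $d\in\mathbb N$. A \emph{state} $s$ is a location
together with clock values $s(x)\ge0$ that satisfy its invariant. We write
$s+\Delta$ for the result of adding $\Delta$ to every clock.

A \emph{move} of player~$i$ at $s$ is a pair $\tuple{\Delta,a}$, with
$\Delta\ge0$ and $a\in A_i\cup\{\bot_i\}$, such that the invariant holds all
the way from $s$ to $s+\Delta$. If $a=\bot_i$, the move leads to $s+\Delta$.
Otherwise an edge labelled $a$ must be enabled at $s+\Delta$. This edge is
assumed unique, and the move leads to the state obtained by taking it.

\smallskip\noindent\textbf{Rounds and runs.}
Both players propose a move, and the one with the smaller delay is executed.
In a tie either may be executed. A \emph{round} $\tuple{s,\Delta,a}$ records the
state and the executed move, and belongs to the player who owns $a$. If
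player~1 proposes $m=\tuple{\Delta,a}$ at $s$, the possible rounds are
\[
\Out(s,m)=\{\tuple{s,\Delta,a}\}\ \cup\
\{\tuple{s,\Delta',b}\mid \tuple{\Delta',b}\text{ is a move of player~2 at }s,\
\Delta'\le\Delta\}.
\]
The first round is possible because player~2 can propose
$\tuple{\Delta,\bot_2}$. A \emph{history} $h$ is an initial state followed by
finitely many consecutive rounds, and $\last(h)$ is its final state. A
\emph{run} is an infinite sequence of this kind. A run is \emph{divergent} if
its delays have infinite sum, and \emph{convergent} otherwise. The safety
objective $\Box Y$ is the set of runs whose states all lie in $Y$.

\smallskip\noindent\textbf{Strategies and winning sets.}
A (pure) \emph{strategy} maps each history to a move. A player-1 strategy $\pi$
\emph{permits}, after $h$, the rounds in $\Out(\last(h),\pi(h))$. It permits a
history or run if it permits each of its rounds. Let $\Rec$ be the set of runs
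that are divergent or have only finitely many player-1 rounds. The strategy
$\pi$ is \emph{receptive} if every run it permits, from any state, is in
$\Rec$. The definitions for player~2 are symmetric. As in~\cite{CP11}, all
games are \emph{well-formed}: each player has a receptive strategy.

A receptive player-1 strategy $\pi$ is \emph{sure winning} at $s$ for a set
$\Omega$ of runs if $\Omega$ contains every run from $s$ that is permitted by
both $\pi$ and some receptive player-2 strategy. We write $\Sure(\Omega)$ for
the set of states at which such a $\pi$ exists. We write $\Win(\Omega)$ for the
set of states from which some player-1 strategy permits only runs in $\Omega$;
here neither player has to be receptive. The following observation is also made
in~\cite{CP11}.

\begin{lemma}[Safety against all opponents]\label{lem:all}
A strategy $\pi$ that is sure winning for $\Box Y$ at $s$ permits only runs in
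$\Box Y$ from $s$. Hence $\Sure(\Box Y)\subseteq\Win(\Box Y\cap\Rec)$.
\end{lemma}
\begin{proof}
Let $\pi$ permit a history $h$ from $s$ with $k$ rounds. Player~2 can propose
moves that allow $h$, and start a receptive strategy after $k$ rounds. This
strategy is receptive, since finite prefixes affect neither divergence nor
whether a player has finitely many rounds. So $\last(h)\in Y$. \qed
\end{proof}

\begin{remark}
In~\cite{CP11} strategies may randomize and may see unexecuted proposals. Also,
a tie between two moves with the same successor counts against both players.
This does not change who can be safe and receptive. Given a player-1 strategy
of that kind, pick one move from each support, and let player~2's proposal in a
player-1 round of delay $\Delta$ be $\tuple{\Delta,\bot_2}$. Each run permitted
in our sense is then an outcome of the given strategy, in which every player-1
round counts against player~1. Conversely, a strategy in our sense can treat
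every step that counts against player~1 as a player-1 round.
\end{remark}

\subsection{Regions and the Enlarged Game}

\noindent\textbf{Regions.}
Let $c_x$ be the largest constant compared with the clock $x$, or $1$ if there
is no positive one.\footnote{A largest constant $0$ is thus read as $1$. The
flag $V_{\ge1}$ of~\cite{CP11}, defined below, needs $c_x\ge1$ to be compatible
with regions.} Call $x$ \emph{active} at $s$ if $s(x)\le c_x$. Two states are
equivalent, written $s\cong t$, if they have the same location and the same
active clocks, and these clocks agree in their integer parts, in which
fractional parts are zero, and in the order of their fractional parts. The
classes $\Reg(s)$ are the \emph{regions}.

We use the following standard facts~\cite{AD94}. There are finitely many
regions. Equivalent states satisfy the same guards and invariants, and remain
equivalent under resets. If $s\cong t$, then for every $\Delta$ there is a
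$\Delta'$ with $s+\Delta\cong t+\Delta'$, and any two such delays pass through
the same regions.

The \emph{type} of a round $\tuple{s,\Delta,a}$, or of the move
$\tuple{\Delta,a}$ at $s$, is $\tuple{\Reg(s),\Reg(s+\Delta),a}$. The type
determines the owner of the round and the region in which it ends.

\begin{lemma}[Types determine outcomes]\label{lem:types}
Let $s\cong t$ and let $m$ be a player-1 move at $s$. There is a move of the
same type at $t$. For every such move $m'$, each round in $\Out(t,m')$ has the
type of a round in $\Out(s,m)$.
\end{lemma}
\begin{proof}
The first claim is immediate from the facts above. The delays of $m$ and $m'$
pass through the same regions. So if player~2 can interrupt $m'$ by an action
in some region, it can interrupt $m$ by that action in that region. \qed
\end{proof}

\smallskip\noindent\textbf{Memory.}
A strategy with $n$ \emph{memory states} keeps one of $n$ values, updates it
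after each round, and chooses its move from this value and the current state.
It is \emph{memoryless} if $n=1$. It is a \emph{region strategy} if, given the
memory value, the update depends only on the type of the round, and the type of
the move depends only on the current region. As in~\cite{CP11}, the exact delay
may depend on the clock values.

\smallskip\noindent\textbf{The enlarged game.}
The game $\ddot\A$ of~\cite{CP11} adds to each state $3|C|+1$ flags that
describe the preceding round $\tuple{s,\Delta,a}$. The flag $\bl$ says that the
executed move was player~1's, and for each clock $x$,
\[
V_{>0}(x):\ s(x)+\Delta>0,\qquad
V_{\ge1}(x):\ s(x)+\Delta\ge1,\qquad
V_{>\max}(x):\ s(x)>c_x .
\]
The flags restrict no move, and their initial values matter to none of our
objectives. We therefore identify the runs, strategies and winning sets of
$\ddot\A$ with those of $\A$. The two games differ only in what a strategy can
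read from the current state.

\section{Pure Receptive Strategies for Safety Objectives}

Throughout this section we fix a game $\A$, a union of regions $Y$, and an
order on the clocks.

\subsection{Strategies for a Single Goal}

We define a set of rounds $G_g$, called a \emph{goal}, for each
$g\in C\cup\{*\}$.
\begin{itemize}
\item For a clock $x$, the goal $G_x$ consists of the rounds that end in a
  state with $x=0$ or $x>c_x$.
\item The goal $G_*$ consists of the player-1 rounds $\tuple{s,\Delta,a}$ such
  that all clocks are positive at $s+\Delta$.
\end{itemize}
Membership in a goal depends only on the type of the round. A goal
\emph{recurs} in a run if it contains infinitely many rounds of the run. Let
$\Phi$ be the set of runs in which player~1 has finitely many rounds or every
goal recurs. Put
\[
W=\Win\big(\Box Y\cap(\Phi\cup\Rec)\big),
\]
and let $Z$ be the union of the regions that meet $W$. Then
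$W\subseteq Z\subseteq Y$. From $W$, player~1 can stay safe and ensure $\Phi$
\emph{or} $\Rec$. We shall see that from all of $Z$ it can stay safe and ensure
both.

\begin{lemma}[One goal needs no memory]\label{lem:goal}
For each $g\in C\cup\{*\}$, player~1 has a memoryless region strategy
$\sigma_g$ with the following properties.
\begin{enumerate}
\item[(a)] Every round that $\sigma_g$ permits at a state of $Z$ ends in $Z$.
\item[(b)] If a run permitted by $\sigma_g$ has infinitely many player-1
  rounds, then $G_g$ recurs in it.
\item[(c)] The move of $\sigma_g$ at a state has delay $1/2$ whenever some move
  of the same type at that state does.
\end{enumerate}
\end{lemma}
\begin{proof}
We give each region $R$ a rank in $\mathbb N$, a state $s_R\in R$, and a
player-1 move $m_R$ at $s_R$. We require, for every round
$\rho\in\Out(s_R,m_R)$ and the region $R'$ in which it ends:
\begin{enumerate}
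\item[(i)] if $R\subseteq Z$, then $R'\subseteq Z$;
\item[(ii)] if $\rho\notin G_g$, then $\rank(R')\le\rank(R)$, and the
  inequality is strict if $\rho$ belongs to player~1.
\end{enumerate}
This suffices. At each state of $R$, let $\sigma_g$ play a move of the type of
$m_R$, with delay $1/2$ if possible. By Lemma~\ref{lem:types}, (i) and (ii)
hold for all rounds that $\sigma_g$ permits. Then (i) gives (a), and (ii) gives
(b) because ranks cannot decrease forever.

\smallskip\noindent\emph{A tree of plays.}
We assign the ranks in increasing order. Let $U\ne\emptyset$ be the union of
the regions not yet ranked. If $U$ meets $W$, take $s_0\in U\cap W$ and a
strategy $\pi$ that witnesses $s_0\in W$. Otherwise take any $s_0\in U$ and any
receptive $\pi$. In both cases $\pi$ permits only runs in $\Phi\cup\Rec$ from
$s_0$. For a history $h$ with $k$ rounds, let
\[
m(h)=\begin{cases}
\tuple{2^{-k},\bot_1}&\text{if $g=*$ and the delay of $\pi(h)$ exceeds $2^{-k}$},\\
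\pi(h)&\text{otherwise},
\end{cases}
\]
and write $\Out(h)=\Out(\last(h),m(h))$. After $h$, the strategy $\pi$ permits
every round in $\Out(h)$, except for player~1's own wait in the first case.
That round is in $G_*$. It ends in the same state as a wait of $2^{-k}$ by
player~2, which $\pi$ does permit.

Let $T$ be the tree of histories grown from $s_0$ by repeatedly appending to a
history $h$ any round of $\Out(h)\setminus G_g$ that ends in $U$. The strategy
$\pi$ permits all histories in $T$. Every infinite branch of $T$ is convergent.
Indeed, if $g=*$, its delays are bounded by $1,\frac12,\frac14,\dots$; and if
$g$ is a clock $x$, then $x$ is never reset and never exceeds $c_x$. So a branch
with infinitely many player-1 rounds would be in neither $\Rec$ nor $\Phi$,
which is impossible. Hence there is a history $h_0\in T$ below which $T$ has no
player-1 round, since otherwise we could build such a branch one player-1 round
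at a time.

\smallskip\noindent\emph{The next rank.}
Give the next rank to every region in which $h_0$, or an extension of $h_0$ in
$T$, ends. These regions lie in $U$, and there is at least one. For each such
region $R$ choose one such history $h$, and set $s_R=\last(h)$ and $m_R=m(h)$.

To check (ii), take a round in $\Out(h)\setminus G_g$. If it ends outside $U$,
it ends at a lower rank. Otherwise it extends $h$ in $T$. It then ends at the
same rank and, by the choice of $h_0$, belongs to player~2.

To check (i), let $R\subseteq Z$. Then $U$ meets $W$, so $\pi$ witnesses
$s_0\in W$. As $\Phi\cup\Rec$ does not depend on finite prefixes, every history
that $\pi$ permits from $s_0$ ends in $W$. Therefore every round in $\Out(h)$
ends in $W\subseteq Z$.

After finitely many such steps all regions are ranked. \qed
\end{proof}

We next look at convergent runs. For a state $s$, let
$K(s)=\{x\in C\mid 1/2\le s(x)\le c_x\}$.

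\begin{lemma}[The clocks show a missed goal]\label{lem:zeno}
Let $s_0,s_1,\dots$ be the states of a convergent run, in each round of which
player~1 uses one of the strategies $\sigma_g$. Then $K(s_k)$ is eventually a
fixed set $K$. If $x\in K$, then $G_x$ does not recur. If $K=\emptyset$, then
$G_*$ does not recur.
\end{lemma}
\begin{proof}
A clock that is reset infinitely often tends to $0$, because the remaining time
does. Every other clock is eventually nondecreasing. So $K(s_k)$ stabilizes,
and the claim for $x\in K$ follows from the definition of $G_x$.

Let $K=\emptyset$. All late rounds $\tuple{s,\Delta,a}$ have $K(s)=\emptyset$
and $\Delta<1/2$. Suppose that one of them is in $G_*$. The clocks active at $s$
are below $1/2$ at $s$ and positive at $s+\Delta$, so they lie in $(0,1)$ all
the way from $s+\Delta$ to $s+1/2$. This stretch is therefore inside one region,
and $\tuple{1/2,a}$ is a move at $s$ of the same type as $\tuple{\Delta,a}$.
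This contradicts Lemma~\ref{lem:goal}(c). \qed
\end{proof}

\subsection{Temporal Characterizations of Receptiveness}

The two lemmas above are all that the memory bounds need. The theorem
of~\cite{CP11} also describes the winning set by two formulas over $\ddot\A$,
which we now compare with $\Phi$. We identify a formula with its set of runs.
The first formula is
$\Phi^\dagger=\Box\Diamond\bl\to
\big((\Psi_1\wedge(\Psi_2\vee\Psi_3))\vee\Psi_4\big)$, where
\begin{align*}
\Psi_1&=\bigwedge_{x\in C}\Box\Diamond\big(x=0\vee V_{>\max}(x)\big),&
\Psi_2&=\Box\Diamond\Big(\bl\wedge\bigwedge_{x\in C}V_{>0}(x)\wedge
        \bigvee_{x\in C}\neg V_{>\max}(x)\Big),\\
\Psi_4&=\bigwedge_{x\in C}\Diamond\Box V_{>\max}(x),&
\Psi_3&=\Box\Diamond\Big(\neg\bl\wedge
        \bigvee_{x\in C}\big(V_{\ge1}(x)\wedge\neg V_{>\max}(x)\big)\Big).
\end{align*}
The second, due to~\cite{CHP08}, is
$\Phi^*=\Box\Diamond\bl\to\bigvee_{X\subseteq C}\phi_X$, where
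\begin{gather*}
\phi_X=\bigwedge_{x\in X}\Diamond\Box(x>c_x)\ \wedge\
       \bigwedge_{x\notin X}\Box\Diamond(x=0)\ \wedge\ (\alpha_X\vee\beta_X),\\
\alpha_X=\Box\Diamond\Big(\bl\wedge\bigwedge_{x\notin X}V_{>0}(x)\Big),\qquad
\beta_X=\Box\Diamond\Big(\bl\wedge\bigvee_{x\notin X}V_{\ge1}(x)\Big).
\end{gather*}
We give $\beta_X$ as printed in~\cite{CP11}, where $\neg\bl$ may have been
intended. Our proof covers both readings.

\begin{lemma}[Comparing the formulas]\label{lem:formulas}
For $\Phi^\sharp\in\{\Phi^\dagger,\Phi^*\}$ we have
$\Phi\subseteq\Phi^\sharp\subseteq\Phi\cup\Rec$.
\end{lemma}
\begin{proof}
A run with finitely many player-1 rounds is in all these sets, so take a run
with infinitely many. Let $X$ be the set of clocks that are inactive from some
point on. A clock that is $0$ only finitely often is eventually nondecreasing.
Hence $\Psi_1$, and also the recurrence of all $G_x$ with $x\in C$, is
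equivalent to the statement
\begin{equation}\label{eq:reset}
\text{every clock outside $X$ is $0$ infinitely often.}
\end{equation}
Moreover $\Psi_4$ says that $X=C$, and the first two conjuncts of $\phi_{X'}$
say that $X'=X$ and \eqref{eq:reset} holds. So $\Phi$, $\Phi^\dagger$ and
$\Phi^*$ all fail if \eqref{eq:reset} fails. Assume \eqref{eq:reset}. Then
$\Phi$ says that $G_*$ recurs, which is equivalent to $\alpha_X$; thus $\Phi$
implies $\Phi^*$. If $X=C$, all three formulas hold. For $X\ne C$ there are two
cases.
\begin{enumerate}
\item For some $x\notin X$, the flag $V_{\ge1}(x)$ holds infinitely often. By
  \eqref{eq:reset} the run is divergent, hence in $\Rec$, and infinitely many
  delays raise $x$ from below $1$ to at least $1$. Each such round has positive
  delay and makes $V_{>\max}(x)$ false. It is thus a witness for $\Psi_2$ or
  for $\Psi_3$, according to its owner, and $\Phi^\dagger$ holds.
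\item Otherwise, from some point on, $V_{\ge1}(x)$ and $V_{>\max}(x)$ hold
  exactly for $x\in X$. Then $\Psi_3$ and $\beta_X$ fail, and $\Psi_2$ is
  equivalent to $\alpha_X$. So the three formulas agree on the run. \qed
\end{enumerate}
\end{proof}

\subsection{Memory Requirement for Safety Objectives}

The next theorem is~\cite[Theorem~2]{CP11}, with its third part strengthened.

\begin{theorem}[Safety needs no memory]\label{thm:safety}
Let $\A$ be a timed automaton game with clocks $C$, and let $Y$ be a union of
regions.
\begin{enumerate}
\item In $\ddot\A$ we have $\Sure(\Box Y)=\Win(\Box Y\cap\Phi^\sharp)$, for
  $\Phi^\sharp=\Phi^\dagger$ and for $\Phi^\sharp=\Phi^*$.
\item In $\ddot\A$, player~1 has a pure receptive region strategy with $|C|+1$
  memory states that is sure winning for $\Box Y$ at every state of
  $\Sure(\Box Y)$. Its memory update reads only the region of the new state.
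\item In $\A$, player~1 has a pure receptive memoryless strategy that is sure
  winning for $\Box Y$ at every state of $\Sure(\Box Y)$. In particular,
  $(|C|+1)\cdot2^{3|C|+1}$ memory states suffice.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Parts 1 and 2.} Let the memory hold an element $g$ of $C\cup\{*\}$. Play
$\sigma_g$, and after a round in $G_g$ advance $g$ in a fixed cyclic order. This
is a region strategy, and the region of the new state of $\ddot\A$ shows whether
the round was in $G_g$.

Consider a run permitted by this strategy with infinitely many player-1 rounds.
By Lemma~\ref{lem:goal}(b) the memory advances infinitely often, so every goal
recurs. By Lemma~\ref{lem:zeno} the run is divergent. Thus the strategy permits
only runs in $\Phi\cap\Rec$. By Lemma~\ref{lem:goal}(a), those that start in $Z$
stay in $Z\subseteq Y$. Together with Lemmas~\ref{lem:all}
and~\ref{lem:formulas}, this gives
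\[
Z\subseteq\Sure(\Box Y)\subseteq W\subseteq Z
\qquad\text{and}\qquad
Z\subseteq\Win(\Box Y\cap\Phi^\sharp)\subseteq W\subseteq Z .
\]
All these sets are therefore equal, and both parts follow.

\smallskip\noindent\emph{Part 3.} At a state $s$, play $\sigma_x$ for the first
clock $x$ in $K(s)$, and play $\sigma_*$ if $K(s)$ is empty. By
Lemma~\ref{lem:goal}(a), runs from $Z=\Sure(\Box Y)$ stay in $Z\subseteq Y$. By
Lemma~\ref{lem:zeno}, a convergent run from any state eventually follows a
single $\sigma_g$ whose goal $G_g$ does not recur. By Lemma~\ref{lem:goal}(b)
that run has finitely many player-1 rounds. So the strategy is receptive. \qed
\end{proof}

\subsection{Exact Memory Requirement of Region Strategies}

The memoryless strategy compares clocks with $1/2$, so it need not be a region
strategy. In this subsection we show that region strategies pay exactly one bit
for this. That they need some memory is~\cite[Theorem~3]{CP11}; we include a
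smaller variant of the example given there.

\begin{example}[Region strategies need memory]\label{ex:memory}
Take locations $p,q$, clocks $x,y$, no invariants, and the edges below.
\[
\begin{array}{c|c|c|c|c}
\ \text{action}\ &\ \text{player}\ &\ \text{edge}\ &\ \text{guard}\ &\ \text{reset}\ \\\hline
a&1&\ p\to q\ &x=0&y\\
b&1&p\to p&\text{true}&x\\
e_i&i=1,2&q\to p&x>0&x
\end{array}
\]
The game is well-formed, since always proposing $\tuple{1,\bot_i}$ is receptive.
Let $Y$ be the set of states with $y<1$, and let $R$ be the region at $p$ with
$x=0<y<1$.

Player~1 wins from $R$ as follows. Let $d=\max(0,1/2-y)$. At $p$, play
$\tuple{0,a}$ if $x=0$ and $y\ge1/2$, and $\tuple{d,b}$ otherwise. At $q$, where
$x=y$, play $\tuple{d,e_1}$. This keeps $y<1$. After $b$ or $e_1$ is executed,
the next player-1 round executes $a$, which resets $y$ from a value of at least
$1/2$. So all permitted runs from $R$ are in $\Rec$, and
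$R\subseteq W=\Sure(\Box Y)$.

Now suppose that a memoryless region strategy is sure winning at a state of $R$.
By Lemma~\ref{lem:all} it keeps $y<1$ against every opponent. If it does not
use $a$ on $R$, let all its proposals be executed. Then $y$ is never reset, and
the run converges. If it uses $a$ on $R$, let $a$ be executed, which leads to
$q$ with $x=y=0$. A proposal with delay $0$ at this state is $\tuple{0,\bot_1}$,
and may be executed forever. If the proposed delay is positive, then on the
$j$-th visit player~2 interrupts it by $e_2$ within time $2^{-j}$, and the play
returns to $R$. In each case the strategy permits a convergent run with
infinitely many player-1 rounds, so it is not receptive. \qed
\end{example}

For the upper bound, we use that a region already orders the active clocks by
age, much like a latest appearance record~\cite{GH82}.

\begin{theorem}[One bit for region strategies]\label{thm:region}
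For every timed automaton game and every union of regions $Y$, player~1 has a
pure receptive region strategy with two memory states that is sure winning for
$\Box Y$ at every state of $\Sure(\Box Y)$. In general one memory state does not
suffice.
\end{theorem}
\begin{proof}
The second claim is Example~\ref{ex:memory}. If a state $s$ has active clocks,
let $\old(s)$ be the first among those of largest value. It depends only on
$\Reg(s)$. If $\old(s)=x$ and a round outside $G_x$ leads from $s$ to $s'$, then
$\old(s')=x$. Indeed, $x$ is active and positive at $s'$, and every other clock
active at $s'$ either is $0$, or was active at $s$ and has advanced as much
as~$x$.

The strategy works in phases. A \emph{waiting phase} plays $\sigma_*$ until a
round in $G_*$ occurs. If the state $s$ then reached has an active clock, a
\emph{clock phase} follows, which plays $\sigma_x$ for $x=\old(s)$ until a round
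in $G_x$ occurs. Then the next waiting phase begins. Throughout a clock phase,
$x$ can be read from the current region. So only the kind of phase is stored,
and this is a region strategy with two memory states. By
Lemma~\ref{lem:goal}(a), runs from $Z$ stay in $Z$.

Suppose that it permits a convergent run with infinitely many player-1 rounds.
By Lemma~\ref{lem:goal}(b) every phase ends. So $G_*$ recurs, and the set $K$ of
Lemma~\ref{lem:zeno} is not empty. Then $\old(s)\in K$ at all late states $s$.
There are thus infinitely many clock phases for clocks in $K$, and $G_x$ recurs
for some $x\in K$. This contradicts Lemma~\ref{lem:zeno}. \qed
\end{proof}

\end{document}
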